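# Stability Boundary of Dark-Antidark Spinor Solitons in Large Trapped Spin-1 Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the stability diagram of the antidark-dark-antidark (ADDAD) soliton of a harmonically trapped ferromagnetic spin-1 Bose gas at large atom number $N$. The result holds for $c_0/|c_1|\ge 200$, which includes $^{87}$Rb. At any fixed relative distance from the polar transition, the ADDAD is unstable once $N$ is large enough, so its numerically observed stability is a finite-size effect. A window of full spectral stability survives next to the transition. Its width is asymptotic to a constant times $N^{-4/9}$, and we express the constant through an algebraically decaying soliton of the uniform gas. We also show that every trapped dark-antidark-dark (DADD) soliton is unstable.

## I. Introduction

Multi-component Bose-Einstein condensates support solitary waves that have no scalar counterpart. In a dark-antidark soliton, the notch of one component holds a density bump of another on a nonzero background [1]. Spin-1 gases [2] admit three-component solitons, and some of these have been observed [3].

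Schmied and Kevrekidis [4] found two dark-antidark families numerically in the easy-plane phase of a trapped ferromagnetic gas. The DADD was unstable wherever they tested it. The ADDAD became stable above a quadratic Zeeman energy $q_c$ that grows with $N$. For $q=1.5\,n_p|c_1|$, with $n_p$ the peak density, it was stable at all atom numbers considered. Related trapped states were computed in Ref. [5].

In the uniform gas, the DADD and ADDAD are the type-I and type-II ferrodark solitons of Yu and Blakie. These authors gave exact solutions at $c_1=-c_0/2$, the inertial masses at that coupling, and approximate profiles elsewhere [6]. Their numerics indicate that for $|c_1|/c_0\lesssim0.1$ the type-II soliton is unstable throughout the easy-plane phase [7]. Its motion in a trap was studied in Ref. [8], and rigorous Thomas-Fermi (TF) asymptotics are available for scalar condensates [9]. To our knowledge, the large-$N$ behavior of the boundary $q_c(N)$ has not been determined, and the stability of a trapped ADDAD has not been proved.

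Our aim is to settle both points, which also reconciles Refs. [4] and [7]. We find that conservation of magnetization protects the ADDAD only while the background holds fewer than a critical number of $m_F=\pm1$ atoms. This leads to the law $2-q_c/(n_p|c_1|)\propto N^{-4/9}$. On the stable side we exclude all unstable modes, including oscillatory ones. No numerical computation is used.

Section II introduces the model and Sect. III the methods. Section IV contains the results and Sect. V our conclusions. The estimates are proved in the appendices.

## II. Model

We consider the Gross-Pitaevskii equations

$$i\hbar\partial_t\psi_{\pm1}=(H_0+q)\psi_{\pm1}+c_1(|\psi_{\pm1}|^2+|\psi_0|^2-|\psi_{\mp1}|^2)\psi_{\pm1}+c_1\psi_0^2\psi_{\mp1}^*,$$

$$i\hbar\partial_t\psi_0=H_0\psi_0+c_1(|\psi_1|^2+|\psi_{-1}|^2)\psi_0+2c_1\psi_1\psi_{-1}\psi_0^*.$$

Here $H_0=-\hbar^2\partial_x^2/2M+M\omega_\parallel^2x^2/2+c_0n$, $n$ is the total density, and $c_1<0<c_0$.

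Let $\mu$ be the chemical potential and $n_0=\mu/c_0$. We measure density in units of $n_0$, energy in units of $|c_1|n_0$, and length in units of $\xi=\hbar/\sqrt{M|c_1|n_0}$. Three parameters remain:

$$c=\frac{c_0}{|c_1|},\qquad L=\sqrt{\frac2c}\,\frac{\mu}{\hbar\omega_\parallel},\qquad \delta=1-\frac q2 .$$

The trap becomes $V=\omega^2x^2/2=cx^2/L^2$, so $L$ is the TF radius. The easy-plane phase is $0<\delta<1$.

A real stationary state $(\psi_1,\psi_0,\psi_{-1})=(a/\sqrt2,\,b,\,a/\sqrt2)$ satisfies $H_aa=H_bb=0$, where

$$H_a=-\tfrac12\partial_x^2+P,\qquad P=V-c+q+ca^2+(c-2)b^2,$$

$$H_b=-\tfrac12\partial_x^2+R,\qquad R=V-c+(c-2)a^2+cb^2. \tag{1}$$

An **ADDAD** is a decaying solution $\Phi=(a,b)$ with $a$ even and positive, and $b$ odd and positive for $x>0$. A **DADD** has the roles of $a$ and $b$ exchanged. Writing $\Phi=\sqrt n(\sin\theta,\cos\theta)$, we have $n\theta'=ba'-ab'$ and

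$$(n\theta')'=n\sin2\theta\,(q-2n\cos2\theta). \tag{2}$$

The TF profiles are

$$\tilde a^2=\frac{c\,(\delta-x^2/L^2)_+}{2(c-1)},\qquad \tilde b^2=\begin{cases}\tilde a^2+q/2,&|x|\le L\sqrt\delta,\\ (1-x^2/L^2)_+,&|x|>L\sqrt\delta.\end{cases}$$

Evaluating $P$ and $R$ on them gives $\tilde P\ge2(x^2/L^2-\delta)_+$, $\tilde R\ge0$ and $\tilde a\tilde P=\tilde b\tilde R=0$.

The symbol $\lesssim$ allows constants that depend on $c$, and on a bound for $L\delta^{3/2}$ where one is assumed.

## III. Analytical methods

Our analysis has three ingredients.

**1. Construction.** We minimize

$$\int_0^\infty\Big[\tfrac12|\Phi'|^2+(V-c)n+qa^2+\tfrac c2n^2-2a^2b^2\Big]dx$$

subject to $b(0)=0$, and extend the minimizer by parity. Appendix A shows that for large $L$ this gives the unique ADDAD.

As $L\to\infty$ with $\delta$ convergent, the ADDAD converges locally to a *uniform soliton*. This is the unique solution of (1) with $V=0$ that has the same parities and signs and tends to $(a_\infty,b_\infty)=(\tilde a(0),\tilde b(0))$ as $x\to+\infty$. At $\delta=0$ we call it the *critical soliton* and mark it by an asterisk.

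**2. Linearization.** The Bogoliubov-de Gennes (BdG) equations split into two sectors. A state is *spectrally stable* if neither sector has an eigenvalue with $\operatorname{Re}\lambda>0$.

In the *antisymmetric sector*, $\delta\psi_0=0$ and $\delta\psi_1=-\delta\psi_{-1}\propto u+iw$. Then

$$\lambda u=H_aw,\qquad \lambda w=-H_ru,\qquad H_r=H_b+q,\qquad H_ra=2(b^2-a^2)a. \tag{3}$$

For an ADDAD, $H_a\ge0$ with kernel spanned by $a$. By Sturm's theorem, exactly one eigenvalue of $H_r$ lies below $q$. For $\lambda\ne0$ we have $u\perp a$, which expresses conservation of $\int F_z\,dx$, and

$$-\lambda^2=\frac{\langle u,H_ru\rangle}{\langle u,H_a^{-1}u\rangle}.$$

As in the Vakhitov-Kolokolov argument [10], the unstable eigenvalues are therefore real, and their number is the negative index of $H_r$ on $a^\perp$. If $H_r$ has a negative eigenvalue, this index is one when

$$S=\langle a,H_r^{-1}a\rangle \tag{4}$$

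is positive, and zero otherwise.

In the *symmetric sector*, $\Phi$ is perturbed by $u+iw$, with $\lambda u=H_-w$ and $\lambda w=-H_+u$. The quadratic forms of $H_\pm$ are

$$Q_+(u)=\langle u_a,H_au_a\rangle+\langle u_b,H_bu_b\rangle+2\!\int\!\big[(c-1)(\Phi\cdot u)^2+(au_a-bu_b)^2\big],$$

$$Q_-(w)=\langle w_a,H_aw_a\rangle+\langle w_b,H_bw_b\rangle+2\!\int\!(bw_a-aw_b)^2. \tag{5}$$

If a perturbation $(a\alpha,b\beta)$ vanishes in the dark component at the node, the first two terms equal $\frac12\int(a^2\alpha'^2+b^2\beta'^2)\ge0$.

**3. Phase variables.** Put $w=\gamma\Phi+f\,(b,-a)$. Substituting and using (2), we find

$$Q_-(w)=\int\tfrac12np^2+K[f],\qquad p=\gamma'-2\theta'f. \tag{6}$$

Here $K[f]$ is the quadratic form in $L^2(n\,dx)$ of

$$K=-\frac1{2n}\partial_xn\partial_x+q\cos2\theta+2n\sin^22\theta-2\theta'^2.$$

Equation (2) also gives two exact identities:

$$K\sin2\theta=2n\sin2\theta,\qquad K\cos2\theta=q. \tag{7}$$

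## IV. Analytical results

### A. ADDAD solitons

Let $S_*$ be the quantity (4) for the critical soliton, and define

$$\tau_c=-\frac{3(c-1)}{c}\,S_* .$$

**Theorem 1.** *Fix $c\ge200$. Then $1.3<\tau_c<\infty$. For every $\varepsilon>0$ there is $L_\varepsilon$ such that, for $L\ge L_\varepsilon$ and $0\le\delta<1$, a unique ADDAD exists and the following hold.*

*(i) If $L\delta^{3/2}\le\tau_c-\varepsilon$, it is spectrally stable.*

*(ii) If $L\delta^{3/2}\ge\tau_c+\varepsilon$, it has a real unstable eigenvalue whose mode breaks the symmetry between $m_F=\pm1$.*

In physical units, $\mu\simeq\frac12(3\sqrt M c_0\omega_\parallel N/2)^{2/3}$ near the transition, so $L\propto N^{2/3}$. The TF peak density of the background is $n_p=n_0[1+\delta/(c-1)]$. The stability boundary thus obeys

$$\boxed{\,2-\frac{q_c}{n_p|c_1|}\simeq\frac{2c}{c-1}\Big(\frac{\tau_c}{L}\Big)^{2/3}\propto N^{-4/9}\,}\qquad(N\to\infty). \tag{8}$$

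In particular, the ADDAD at $q=1.5\,n_p|c_1|$ must lose its stability at large $N$.

The proof uses three lemmas, established in Apps. A, B and C, respectively. For $x>0$ put

$$\ell(x)=\min\{x/2,\,(L^2/x)^{1/3}\}.$$

**Lemma 1.** *Let $\ell=\ell(x_0)$ and $I=[x_0-\ell/2,\,x_0+\ell/2]$. Then*

$$\int_I\Big[|\Phi'|^2+\tilde P(x_0)a^2+(a^2-\tilde a^2)^2+(b^2-\tilde b^2)^2\Big]\lesssim\ell^{-3}. \tag{9}$$

*Consequently, $|a^2-\tilde a^2|+|b^2-\tilde b^2|$ has integral $\lesssim\ell^{-1}$ over $I$, and is pointwise $\lesssim\ell(x)^{-3/2}$ on $[2,2L]$.*

**Lemma 2.** *Let $c\ge200$ and $0\le\delta\le1$. For the uniform soliton, $H_b$ has exactly one negative eigenvalue $-\kappa$, and $\kappa>q$. At $\delta=0$ we have $a_*\in L^2$ and $S_*<-0.44$.*

**Lemma 3.** *Let $c\ge200$ and $L\to\infty$ with $L\delta^{3/2}$ bounded. For large $L$, the symmetric sector has no unstable eigenvalue.*

*Proof of Theorem 1.* The bounds on $\tau_c$ follow from Lemma 2. It suffices to treat sequences along which $L\to\infty$, $\delta$ converges, and $L\delta^{3/2}\to\tau\in[0,\infty]$.

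By Lemma 2 and local convergence, there is a fixed $f\in C_c^\infty$ with $\langle f,H_rf\rangle\le-e_0<0$ for large $L$. The lowest eigenvalue of $H_r$ therefore stays away from zero on the negative side.

*The case $\tau=\infty$.* On $[L\sqrt\delta/4,\,L\sqrt\delta/2]$ the integral of $\tilde a^2$ is of order $L\delta^{3/2}$. By Lemma 1, that of $a^2$ differs from it by $O(1+L^{1/3}\delta^{1/2})$. Hence $\int a^2\to\infty$.

Choose a fixed smooth $\zeta$, with $0\le\zeta\le1$, that vanishes near the support of $f$ and equals one for large $|x|$. By (3) and $b^2\le1$,

$$\langle\zeta a,H_r\zeta a\rangle\le\tfrac12\int\zeta'^2a^2+2\int\zeta a^2.$$

The function $f-\zeta a\,\langle f,a\rangle/\!\int\zeta a^2$ is orthogonal to $a$. Its $H_r$-form is at most $-e_0+o(1)$, which gives the instability.

*The case $\tau<\infty$.* Now $\delta=O(L^{-2/3})$. Summing Lemma 1 over a covering by intervals $I$ gives, for fixed $\rho\ge2$,

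$$\int_\rho^{L^{3/4}}|a^2-\tilde a^2|\lesssim\int_\rho^{L^{3/4}}\ell^{-2}\,dx\lesssim\rho^{-1}+L^{-1/12}.$$

For $L^{3/4}\le x_0\le2L$ we have $\tilde P(x_0)\ge x_0^2/L^2$, so (9) gives $\int_Ia^2\lesssim1/x_0$. These terms sum to $O(L^{-1/3})$. Beyond $2L$ we have $P\ge3c$, so $a$ decays exponentially from the value $a(2L)=o(1)$. Letting $L\to\infty$ and then $\rho\to\infty$, we obtain

$$\|a\|^2\to\|a_*\|^2+\frac{2c\,\tau}{3(c-1)}. \tag{10}$$

The last term is the limit of $\int\tilde a^2$.

Let $G=1+a^2-b^2$. Equation (3) reads $a=\frac12H_ra+Ga$. Using this twice gives the exact formula

$$S=\tfrac12\|a\|^2+\tfrac12\langle a,Ga\rangle+\langle Ga,H_r^{-1}Ga\rangle. \tag{11}$$

By Lemma 1, $|G|\lesssim\rho^{-3/2}+o(1)$ on $[\rho,L^{3/4}]$. Beyond $L^{3/4}$ the mass of $a$ tends to zero. Hence $Ga\to G_*a_*$ strongly in $L^2$, while $a\to a_*$ weakly.

The inverses $H_r^{-1}$ are uniformly bounded, and $H_r\to H_{r*}$ on $C_c^\infty$. The inverses therefore converge strongly. Since (11) also holds for the critical soliton, Eq. (10) yields

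$$S\to S_*+\frac{c\,\tau}{3(c-1)}=\frac{c\,(\tau-\tau_c)}{3(c-1)}.$$

The antisymmetric sector is thus unstable for $\tau>\tau_c$ and stable for $\tau<\tau_c$. Lemma 3 completes the proof. ∎

Equations (10) and (11) identify the mechanism. The unstable mode magnetizes the core, and the background must absorb the opposite magnetization. This becomes favorable once the background holds more than $2|S_*|n_0\xi$ atoms in $m_F=\pm1$. The antidark peaks themselves do not disappear at the transition: App. B gives $a_*(0)^2\ge0.98$.

### B. DADD solitons

No asymptotics are needed for this family.

**Theorem 2.** *For all $c>1$, $q>0$ and $L>0$, every DADD has one or two unstable eigenvalues, and they are real. Exactly one belongs to the antisymmetric sector.*

*Proof.* Since $b>0$, we have $H_r\ge q>0$. Since $a$ has one node, $H_a$ has exactly one negative eigenvalue. By (3), $H_aw=-\lambda^2H_r^{-1}w$, so the antisymmetric sector has exactly one unstable eigenvalue, and it is real.

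Next, $\theta(0)=0$. If $\theta$ reached $\pi/4$ at some $x>0$, Eq. (2) would make $n\theta'$ positive and increasing thereafter. This contradicts $n\theta'\to0$, so $\cos2\theta>0$ everywhere.

By (7), $\cos2\theta$ is then a positive supersolution of $K$. Hence $Q_-\ge0$ by (6). The unstable eigenvalues of the symmetric sector are therefore real, and their number is at most the negative index of $Q_+$. That index is at most one, because $Q_+\ge0$ when $u_a(0)=0$. ∎

## V. Conclusion and outlook

We have obtained the large-$N$ stability diagram of the trapped ADDAD for weak ferromagnetic coupling. The state is spectrally stable in a window next to the polar transition, whose width is given by Eq. (8). It is unstable in the rest of the easy-plane phase. The DADD is unstable at every atom number.

Theorem 1 is asymptotic, and we have not estimated $L_\varepsilon$. The typical example of Ref. [4], with $N=10^4$, has $L\approx9$, where corrections to (8) may be sizable. Evaluating $\tau_c$ numerically and computing these corrections would permit a quantitative comparison. Nonlinear stability inside the window and the extension to the strong spin coupling of $^7$Li are further open directions.

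## Appendix A: Local Thomas-Fermi estimate

The minimizer of Sect. III exists by the direct method, and we may take $a,b\ge0$ for $x>0$. Each component is either positive there or identically zero. In both cases $H_a\ge0$, and $H_b\ge0$ on functions vanishing at the origin. Evaluating (1) at the maxima gives $a,|b|\le1$.

We use a localized form of the Brezis-Oswald argument [11]. Let $a>0$, and let $\hat a$ be a positive function or a nonnegative constant. Put $X=a^2-\hat a^2$ and $s=a'/a-\hat a'/\hat a$, omitting derivative terms of $\hat a$ when it is constant. Then

$$X\Big(\frac{a''}a-\frac{\hat a''}{\hat a}\Big)=(Xs)'-(a^2+\hat a^2)s^2. \tag{A1}$$

*Proof of Lemma 1.* Take $\hat a=\tilde a(x_0)$. Multiply (A1) by $\varphi^2$, where $\varphi$ is a cutoff, and use $a''=2Pa$. The Cauchy-Schwarz inequality gives

$$\int\varphi^2XP\le-\tfrac14\int\varphi^2a'^2+\int\varphi'^2|X|.$$

If $a\equiv0$, the same inequality follows from $H_a\ge0$. The analogous one holds for $b$, with $Y=b^2-\tilde b(x_0)^2$ and $R$. By (1),

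$$XP+YR\ge\tilde P(x_0)a^2+2(X^2+Y^2)-|V-V(x_0)|\,|X+Y|.$$

Choose $\varphi=\chi^2$, with $\chi=1$ on $I$, $\chi=0$ for $|x-x_0|\ge\ell$, and $|\chi'|\lesssim1/\ell$. On this support $V$, $\tilde a^2$ and $\tilde b^2$ vary by $O(\ell x_0/L^2)=O(\ell^{-2})$. Adding the two inequalities and applying Young's inequality gives (9). The stated consequences follow from the Cauchy-Schwarz and Sobolev inequalities. ∎

*Uniqueness.* Apply (A1) to two positive solutions on $x>0$, with a cutoff of scale $\ell$ that equals one near the origin. The boundary terms at the origin vanish. We get $\int\chi^4(X^2+Y^2)\lesssim\ell^{-3}$, and $\ell\to\infty$ shows that the solutions coincide. This holds with or without the trap.

*Convergence.* As $L\to\infty$, subsequences converge in $C^2_{\rm loc}$ to solutions of (1) with $V=0$. Estimate (9) passes to the limit with $\ell=x_0/2$. Hence the limit satisfies $\Phi\to(a_\infty,b_\infty)$ and $\Phi'\to0$, and in particular $b>0$ for $x>0$.

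If the limit had $a\equiv0$, then $\delta=0$ and $P=-(c-2)\operatorname{sech}^2(\sqrt c\,x)$. This contradicts $H_a\ge0$. The limit is therefore the uniform soliton, and the minimizer is an ADDAD for all large $L$.

## Appendix B: Uniform solitons

Here $V=0$, and integrals run over $x>0$. Put $A=a^2-a_\infty^2$, $B=b_\infty^2-b^2$ and $D=A+B$. Then

$$P=cA-(c-2)B,\qquad R=(c-2)A-cB=P-2D.$$

The first integral of (1) is

$$|\Phi'|^2=c(A-B)^2+4AB=D^2+(c-1)(A-B)^2. \tag{B1}$$

**Shape.** At a negative minimum of $A$ we have $P\ge0$, and at one of $B$ we have $R\le0$. The supremum of each negative part is thus at most $1-2/c$ times that of the other. Hence $A,B\ge0$.

For $k\ge0$ let $E_k=A-kB$. Then

$$\tfrac12E_k''=a'^2+kb'^2+2a^2P+2kb^2R. \tag{B2}$$

For $k=c/(c-2)$ we have $R=(c-2)E_k$, so (B2) excludes a positive maximum of $E_k$. Therefore $R\le0$, and $b$ is concave and nondecreasing on $x>0$. Also $B>0$, since otherwise $\Phi$ would be constant on a half-line.

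The function $a$ is nonincreasing. Otherwise a local minimum $x_1\ge0$ would precede a higher local maximum $x_2$. This gives $P(x_1)\ge0\ge P(x_2)$, although $A$ has increased and $B$ has not.

From $R\le0$ we obtain $P\le4A$. Thus $a'^2=\int_x^\infty4Pa|a'|\le4A^2$.

**Comparison of $A$ and $B$.** We claim that

$$(1-4/c)\,B\le A\le\frac{c}{c-2}\,B. \tag{B3}$$

The upper bound is $R\le0$. Suppose that $k=\inf A/B<1-4/c$.

For $k<k'<1-4/c$, the function $E_{k'}$ has a negative minimum. At that point $P\le0$, $R\le-2B$, $a'^2\le4k'B^2$ and $b'^2\le cB^2$. Equation (B2) then forces $4b^2\le(c+4)B$. These minima stay in a bounded set, so letting $k'\downarrow k$ shows that the infimum is attained.

At a point where it is attained, put $y=c(1-k)>4$. There we have

$$aa'=-kbb',\qquad a^2\ge kB,\qquad R\le P=(2-y)B,\qquad b'^2\le[y(1-k)+4k]B^2.$$

Inserting these in (B2) gives

$$\tfrac12E_k''\le(a^2+kb^2)\,B\,(1+k)(4-y)<0,$$

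which is impossible at a minimum. This proves (B3).

Let $n_\infty=a_\infty^2+b_\infty^2$. For $c\ge200$, Eqs. (B1) and (B3) give

$$D\le|\Phi'|\le D/0.99,\qquad 0.98\le n/n_\infty\le1.0102. \tag{B4}$$

Since $a$ and $b$ are monotone, $D$ and $R$ are integrable.

**The negative eigenvalue.** Because $H_b\ge0$ on functions vanishing at the origin, $H_b$ has at most one negative eigenvalue.

We use Schmincke's inequality [12]. If $U$ is continuous, integrable and vanishes at infinity, the negative eigenvalues $-k_i^2$ of $-\partial_x^2+U$ on $\mathbb R$ satisfy $\sum k_i\ge-\frac14\int_{\mathbb R}U$. With $U=2R$, and using $\int P=\frac12\int(a'/a)^2$, we get

$$\sqrt{2\kappa}\ge-\int R=2\int D-\tfrac12\int(a'/a)^2.$$

Put $s=\sin\theta_\infty=a_\infty/\sqrt{n_\infty}$, so that $s\le1/\sqrt2$. By (B4), the bound $|a'|\le2A$, and $a(0)\le1.006\sqrt{n_\infty}$,

$$2\int D\ge1.98\int\sqrt n\,|\theta'|\ge1.96\sqrt{n_\infty}\,(\pi/2-\theta_\infty),$$

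$$\tfrac12\int(a'/a)^2\le\frac{(a(0)-a_\infty)^2}{a(0)}\le\sqrt{n_\infty}\,(1.006-2s+s^2).$$

Moreover $\sqrt{2q}=2\sqrt{n_\infty(1-2s^2)}\le\sqrt{n_\infty}(2-2s^2)$ and $\theta_\infty\le s+s^2/2$. It follows that

$$-\int R-\sqrt{2q}\ge\sqrt{n_\infty}\,(0.98\pi-3.006)>0. \tag{B5}$$

Hence $\kappa>q$.

**The critical soliton.** Let $\delta=0$ and $\sigma=\sin^2\theta$. Equation (2) reads $(n\theta')'=2nD\sin2\theta$. Therefore $\theta'<0$ and

$$(n\theta')^2=4\int_0^\sigma n^2D\,d\sigma .$$

By (B3), $D/(2n\sigma)\in[0.995,1.011]$. Together with (B4), this gives

$$\theta'=-2m(x)\,\sigma,\qquad 0.95\le m\le1.05,\qquad 0.98\le n\le1.02. \tag{B6}$$

In particular, $a_*$ decays like $1/x$. Integrals over $x>0$ become integrals over $0<\theta<\pi/2$, with $|dx|=d\theta/(2m\sigma)$. The $\theta$-averages of $\sigma$, $\sigma^2$ and $\sigma^3$ are $1/2$, $3/8$ and $5/16$.

The spectrum of $H_{r*}$ lies in $(-\infty,0)\cup[2,\infty)$. On that set

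$$\frac{z^2-3}2-\frac1z=\frac{(z+1)^2(z-2)}{2z}\ge0.$$

The spectral theorem and $H_{r*}a=2n\cos2\theta\,a$ now give

$$S_*\le\int_0^{\pi/2}\frac n{2m}\,(4n^2\cos^22\theta-3)\,d\theta\le\frac\pi4\Big(\frac{2\cdot1.02^3}{0.95}-\frac{3\cdot0.98}{1.05}\Big)<-0.44 .$$

This proves Lemma 2. ∎

**Two estimates for App. C.** Let $\nu_*=\int(1-n_*)$. By (B6), $\int A\le0.844$, and by (B3), $\int B\le0.862$. Also

$$c\nu_*=-\int R-2\int A=2\int B-\int P.$$

Since $-\int R>2$ by (B5) and $\int P\ge0$, we obtain

$$0<5\nu_*<0.044. \tag{B7}$$

Next put $h=\theta'/n$, $j=1-n$ and $f_1=2\sigma/5$, and define

$$\mathcal M=2\int nhf_1-K[f_1]+\tfrac58\int\big[(Kf_1-h)^2+j^2/n\big]. \tag{B8}$$

The first term equals $-0.4\,(\pi/2)$. By (7) and (B6),

$$K(2\sigma)=(8n-4)\sigma-8(n+m^2)\sigma^2.$$

Hence

$$-K[f_1]=\frac1{25}\int_0^{\pi/2}\frac nm\big[8(n+m^2)\sigma^2-(8n-4)\sigma\big]d\theta .$$

On the rectangle (B6), $n(n+m^2)/m\in[1.94,2.07]$ and $n(8n-4)/m\in[3.58,4.47]$. Thus $0<-K[f_1]\le0.177\,(\pi/2)$.

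Furthermore $Kf_1-h=\sigma\,(2.8-3.2\sigma+e)$, where

$$e=(1-\sigma)\,(2m/n+1.6n-3.6)+\sigma\,(2m/n-1.6m^2-0.4).$$

Both brackets are monotone in $m$ and in $n$ on the rectangle, and its corners give $|e|\le0.12$. The average of $\sigma(2.8-3.2\sigma)^2$ is $0.4$. Therefore

$$\int(Kf_1-h)^2\le\frac\pi2\,\frac{(\sqrt{0.4}+0.12\sqrt{0.5})^2}{1.9}\le0.271\,\frac\pi2 .$$

Finally, $|j|\le0.02B$ gives $\int j^2/n<0.001$. Altogether,

$$K[f_1]<0,\qquad\mathcal M<-0.08. \tag{B9}$$

By continuity, (B9) remains true when $f_1$ is replaced by a nearby even $C_c^\infty$ function, with closeness measured in $H^2$. We fix such an $f_1$ from now on.

## Appendix C: Stability of the symmetric sector

We prove Lemma 3. The underlying picture is the familiar one of a soliton of negative inertial mass oscillating in a trap [6,13]. We show that this anomalous mode lies below all positive-energy modes of its parity, so that no collision of eigenvalues occurs.

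For perturbations with the parity of $\Phi$, Eq. (5) gives $Q_+>0$ and $Q_-\ge0$, so there is no instability. It remains to treat $u_a,w_a$ odd and $u_b,w_b$ even. We work on $x>0$ and call a function *pinned* if both components vanish at the origin. Both forms $Q_\pm$ are positive definite on pinned functions. Differentiating (1) gives

$$H_+\Phi'=-V'\Phi. \tag{C1}$$

**Step 1: Monotonicity.** Fix $0<\eta\le1/4$. By Lemma 1, and by $P\ge3c$ beyond $2L$, the potential $P$ has a positive lower bound on $x\ge\eta L/4$. Hence $a'<0$ there, and $a,a'$ are exponentially small in $L$ on $x\ge\eta L/2$. In the latter region,

$$(H_b+2cb^2)(-b')=b\,[V+(c-2)a^2]'=(1+o(1))\,\omega^2xb. \tag{C2}$$

Lemma 1 and the mean value theorem give $b'<0$ at some point of $[\eta L/2,\eta L]$. By the maximum principle, $b'<0$ for all $x\ge\eta L$.

Next let $g=b'+V'/[2(c-1)b]$. Equation (C1) becomes

$$(H_a+2ca^2)(-a')-2(c-2)ab\,g=\frac{V'a}{c-1},$$

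$$(H_b+2cb^2)\,g-2(c-2)ab\,(-a')=\frac{V'b}{c-1}\Big[1+\frac{b'/(xb)+2R-(b'/b)^2}{2b^2}\Big].$$

Fix a large $\rho$ with $a_*'(\rho)<0$. By Lemma 1, $R$ and $b'$ are uniformly small on $[\rho,L/2]$, and $b^2\ge1/2$ there. Both right-hand sides are thus nonnegative on this interval.

At $x=\rho$ we have $-a'>0$ and $g>0$. The same holds at some $x_2\in[L/3,L/2]$, because $2bg=[b^2+V/(c-1)]'$ and the bracket has a positive increment over that interval.

The operator on the left has nonpositive off-diagonal entries and is positive on functions vanishing at $\rho$ and $x_2$. Testing with the negative parts of $(-a',g)$ shows that $a'\le0$ on $[\rho,x_2]$. As $a$ is bounded above and below on $[0,\rho]$, we conclude that

$$a(y)\lesssim a(x)\qquad\text{for }0\le x\le y. \tag{C3}$$

**Step 2: Pinned perturbations.** We claim that for large $L$ and all pinned $v,w$,

$$\langle v,w\rangle^2\le\tfrac32\,\omega^{-2}\,Q_+(v)\,Q_-(w). \tag{C4}$$

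Normalize $Q_+(v)=Q_-(w)=1$ and write $w=(a\alpha,b\beta)$. Let $\varphi$ rise from $0$ at $\eta L$ to $1$ at $2\eta L$, with $|\varphi'|\lesssim1/(\eta L)$. Then

$$\langle v,w\rangle=\int(1-\varphi^2)\big[(\Phi\cdot v)\beta+v_a\,a(\alpha-\beta)\big]+\int\varphi^2v_aw_a+\int\varphi^2bv_b\beta .$$

*Inner region.* By (5), (C3) and $\alpha(0)=0$, we have $|v_a|,|w_a|\lesssim\sqrt x$. Equation (5) also bounds $\|\Phi\cdot v\|$, $\|bv_b\|$ and $\|ab(\alpha-\beta)\|$.

The last bound and the gradient terms give $|\beta(1)|\lesssim1$. Hardy's inequality then gives $\|\beta\|_{L^2(0,1)}\lesssim1$, and the same argument applies to $v_b/b$. On $[1,L/2]$ we have $b\gtrsim1$, so $|\beta|\lesssim\sqrt x$ there. The first integral is therefore $O(\eta L)$, with a constant independent of $\eta$.

*Outer region, component $a$.* We have

$$\int P\varphi^2v_a^2\le\langle\varphi v_a,H_a\varphi v_a\rangle\le2+\int\varphi'^2v_a^2\lesssim1,$$

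and likewise for $w_a$. Since $P$ is bounded below, the second integral is $O(1)$ for fixed $\eta$.

*Outer region, component $b$.* By (C2), $-b'$ is a positive supersolution, so

$$(1-o(1))\,\omega^2\int\varphi^2v_b^2\,\frac{xb}{|b'|}\le\langle\varphi v_b,(H_b+2cb^2)\varphi v_b\rangle\le1+o(1).$$

The last inequality follows from (5), because $\|\varphi'v_b\|$ and $\|\varphi av_a\|$ tend to zero.

With $x_0=\eta L$, the identity $\beta'^2=x^2[(\beta/x)']^2+(\beta^2/x)'$ gives

$$2\int_{x_0}^\infty\beta^2\,\frac{b|b'|}x\le\int_{x_0}^\infty b^2\beta'^2+\frac{b(x_0)^2\beta(x_0)^2}{x_0}\le2+O(\eta^2)+o(1).$$

Here we used $|\beta(x_0)-\beta(1)|^2\le\int_1^{x_0}b^{-2}\int_1^{x_0}b^2\beta'^2$ and Lemma 1. By the Cauchy-Schwarz inequality, the third integral is at most $(1+O(\eta^2)+o(1))/\omega$.

Since $\omega L=\sqrt{2c}$, choosing $\eta$ small and then $L$ large proves (C4).

**Step 3: The translation mode.** Let $Z=\chi\Phi'$, where $\chi$ is a rescaled smooth cutoff that equals $1$ for $x\le\sqrt L$ and $0$ for $x\ge2\sqrt L$.

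On $[\sqrt L/2,\,3\sqrt L]$, Lemma 1 shows that $\Phi'$, $P$ and $R$ have $L^2$ norms $O(L^{-3/4})$. The function $z=a'/a$ satisfies $z'+z^2=2P$. Multiplying by $\varphi^4z^2$, for a cutoff $\varphi$, gives $\int\varphi^4z^4\lesssim\int(\varphi^4P^2+\varphi'^4)$. Hence $(\ln a)''$, and likewise $(\ln b)''$, has $L^2$ norm $O(L^{-3/4})$ on the support of $\chi'$.

Put $\tilde n_0=\tilde a(0)^2+\tilde b(0)^2$. By (C1) and an integration by parts,

$$Q_+(Z)=\tfrac12\int\chi'^2|\Phi'|^2+\frac{\omega^2}2\int(x\chi^2)'(n-\tilde n_0)=-\frac{\omega^2}2\,[\nu_*+o(1)]. \tag{C5}$$

Indeed, the first integral is $O(L^{-5/2})$. In the second we used local convergence and $\int_\rho^{2\sqrt L}|n-\tilde n_0|\lesssim\rho^{-1}+L^{-1/2}$.

For pinned $v=(a\alpha,b\beta)$, the cross term is

$$Q_+(Z,v)=-\int\chi V'\,\Phi\cdot v+\tfrac12\int\chi'\big[aa'\alpha'-(\ln a)''a^2\alpha+bb'\beta'-(\ln b)''b^2\beta\big].$$

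We have $\|\chi V'\|\lesssim L^{-5/4}$ and $|\chi'|\lesssim L^{-1/2}$. With (5), this gives

$$|Q_+(Z,v)|\lesssim L^{-5/4}Q_+(v)^{1/2}=o(\omega)\,Q_+(v)^{1/2}. \tag{C6}$$

**Step 4: The inertial mass.** For $w=\gamma\Phi+f(b,-a)$ with $\gamma(0)=0$, an integration by parts gives

$$\langle Z,w\rangle=\int\big(\tfrac12jp+nhf\big),\qquad j=\int_x^\infty\chi n',\qquad h=\chi\theta'+\theta'j/n.$$

Write $j=-\chi(n-\tilde n_0)-\int_x^\infty\chi'(n-\tilde n_0)$. Lemma 1 then shows that $j\to1-n_*$ and $h\to\theta_*'/n_*$ in $L^2$. The expression (B8), formed with these trapped quantities and the fixed $f_1$, therefore satisfies (B9) for large $L$.

Define $w_1=\gamma_1\Phi+f_1(b,-a)$, with $\gamma_1'=2\theta'f_1$ and $\gamma_1(0)=0$. By (6), $Q_-(w_1)=K[f_1]<0$.

If $w_0$ is pinned, its $f$ vanishes at the origin. The first identity in (7) then gives $Q_-(w_0)\ge\int(\frac12np^2+2n^2f^2)$. Completing squares in $p$ and $f$, we find for $w=tw_1+w_0$ that

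$$Q_-(w)-2t\langle Z,w\rangle\ge-\mathcal M\,t^2+\tfrac15Q_-(w_0). \tag{C7}$$

We also need, for pinned $v$,

$$|\langle v,w_1\rangle|\lesssim L^{1/2}Q_+(v)^{1/2}=o(\omega^{-1})\,Q_+(v)^{1/2}. \tag{C8}$$

Outside a fixed interval, $w_1$ is a bounded constant multiple of $\Phi$. On that interval, Step 2 bounds the $L^2$ norm of $v$. To estimate $\langle v,\Phi\rangle$, let $\zeta=\min(x/L,1)$. The part $\zeta\Phi$ is pinned with $Q_-(\zeta\Phi)\lesssim1/L$, so (C4) applies. The part $(1-\zeta)\Phi$ contributes at most $\sqrt L\,\|\Phi\cdot v\|$. This proves (C8).

**Step 5: Conclusion.** Since $b'(0)>0$, every $u$ can be written as $tZ+v$ with $v$ pinned. Put $\Lambda=\omega^2/10$, and let $w=tw_1+w_0$ with the same $t$ and any pinned $w_0$. By (C4),

$$2|\langle v,w_0\rangle|\le\tfrac15Q_-(w_0)+7.5\,\omega^{-2}Q_+(v).$$

Combining this with (C5)–(C8), (B7) and (B9) yields

$$\frac{Q_+(u)}\Lambda+Q_-(w)-2\langle u,w\rangle\ge\big(0.08-0.044-o(1)\big)t^2+\frac{2Q_+(v)}{\omega^2}>0 \tag{C9}$$

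for $u\ne0$.

The form $Q_-$ is positive definite on a subspace of codimension one and negative on $w_1$. Hence $H_-$ is invertible on this parity class, with exactly one negative eigenvalue. Let $T(u)=\langle u,H_-^{-1}u\rangle$.

Maximize $2\langle u,w\rangle-Q_-(w)$ over $w_0$. The result is a convex quadratic function of the coefficient of $w_1$, and its minimum is $T(u)$. Equation (C9) therefore gives

$$Q_+(u)-\Lambda T(u)>0\qquad(u\neq0),$$

and this extends to complex $u$.

An eigenvector satisfies $H_+u=-\lambda^2H_-^{-1}u$. Thus $(-\lambda^2-\Lambda)\,T(u)>0$, and $\lambda^2$ is real.

Suppose that $\lambda^2>0$. Then $T(u)<0$ and $Q_+(u)>0$. The $T$-orthogonal complement of $u$ is also its $Q_+$-orthogonal complement. On it $T\ge0$, because $T$ has negative index one, and so $Q_+\ge\Lambda T\ge0$. It follows that $Q_+\ge0$ on the whole parity class, which contradicts (C5) and $\nu_*>0$.

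Hence $\lambda^2\le0$ for every eigenvalue, and Lemma 3 is proved. ∎
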